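\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\re}{{\rm Re}}

\title{\bf The left spectrum of a quaternionic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the sets which occur as left spectra of quaternionic matrices: they are the nonempty real algebraic subsets of the sphere $\hh\cup\{\infty\}$ which avoid $\infty$. We prove that the largest number of isolated left eigenvalues of a rank $r$ perturbation of a real $n\times n$ matrix has order $n^2r^2$, using the Cauchy kernel for slice regular functions to obtain the dependence on $r$. In particular, the largest finite left spectrum of an $n\times n$ matrix has order $n^4$. We also show that the quotient of two Gaussian matrices has, on average, asymptotically $n^2/12$ left eigenvalues.
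\end{abstract}

\section{Introduction}

Since quaternions do not commute, a quaternionic matrix $A$ gives rise to two eigenvalue problems, $Av=vs$ and $Av=sv$. The right problem is well understood. Its solutions form at most $n$ conjugacy classes, $n$ being the order of $A$ (see \cite{zhang}), and they make up the $S$-spectrum on which the quaternionic functional calculus is built \cite{css}. Much less is known about the left problem. Wood \cite{wood} proved, by a topological argument, that a left eigenvalue always exists. In his survey \cite[Section 5]{zhang}, Zhang asked how many left eigenvalues a matrix has, and called for a study of the set they form. Huang and So \cite{hs} gave the answer for $n=2$: this set is a point, a pair of points or a $2$-sphere. Partial results for $n=3$ are due to So \cite{so} and to Mac\'\i as-Virg\'os and Pereira-S\'aez \cite{mp}, and recent computations by Sebek \cite{sebek} exhibit matrices with more than $n$ isolated left eigenvalues. As far as we know, neither the possible left spectra nor the rate of growth of the number of their isolated points have been determined. These are the two problems that we solve here.

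We denote by $\hh$ the algebra of quaternions, with basis $e_0=1$, $e_1=i$, $e_2=j$, $e_3=k$. For $q=x_0+x_1i+x_2j+x_3k$ we set $\re(q)=x_0$, $\bar q=2x_0-q$ and $|q|^2=q\bar q$. If
$$
\mathbb{S}=\{I\in\hh\ |\ I^2=-1\},
$$
then every quaternion has the form $x+yI$ with $x,y\in\rr$ and $I\in\mathbb{S}$. The set of $n\times n$ quaternionic matrices is $M_n(\hh)$, the identity matrix is $\id_n$, and $s-A$ stands for $s\id_n-A$.

\begin{definition}
A quaternion $s$ is a \textnormal{left eigenvalue} of $A\in M_n(\hh)$ if $Av=sv$ for some column vector $v\neq 0$ in $\hh^n$. The set $\sigma_L(A)$ of all left eigenvalues is the \textnormal{left spectrum} of $A$.
\end{definition}

To see how far the problem is from the complex one, let us look at the singular matrix
$$
A=\begin{pmatrix}0&-3i&-4j&-5k\\ i&0&0&0\\ j&0&0&0\\ k&0&0&0\end{pmatrix}.
$$
An eigenvector for $s=s_0+s_1i+s_2j+s_3k\neq0$ has to be a right multiple of $(1,s^{-1}i,s^{-1}j,s^{-1}k)^t$, and the first row then gives
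$$
|s|^2s=12s_0+6s_1i+4s_2j+2s_3k .
$$
So this matrix of order four has exactly nine left eigenvalues, namely $0$, $\pm\sqrt{12}$, $\pm\sqrt6\,i$, $\pm2j$, $\pm\sqrt2\,k$.

To refine the count in terms of a rank, we use the noncommutative Cauchy kernel
\begin{equation}\label{kernel}
S^{-1}(s,q)=-(q^2-2\re(s)q+|s|^2)^{-1}(q-\bar s)
\end{equation}
of Colombo, Gentili and Sabadini \cite{cgs}, together with their Representation Formula, by which a slice regular function is an affine function of $I$ on each sphere $x+y\mathbb{S}$. The kernel was introduced as a regular substitute for $(s-q)^{-1}$. When $q$ is replaced by a real matrix, however, the two expressions agree. We will therefore regard any quaternionic matrix as a perturbation of a real one. This splits the search for a left eigenvalue in two parts: the sphere on which it lies is governed by the order of the matrix, and its position on that sphere by the rank of the perturbation.

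\begin{definition}
A matrix $A\in M_n(\hh)$ has \textnormal{imaginary rank} at most $r$ if $A=T+BC$, where $T$ is real and $B$, $C$ are quaternionic matrices of sizes $n\times r$ and $r\times n$. We denote by $L(n,r)$ the supremum of the number of isolated points of $\sigma_L(A)$ over all such $A$.
\end{definition}

\noindent Every matrix has imaginary rank at most $n$. The number of left eigenvalues is described by the following result.

\begin{theorem}\label{introcount}
For all $1\le r\le n$ we have
$$
\frac{n^2r^2}{40000}\le L(n,r)\le 193\,n^2r^2,
$$
and the lower bound holds already for matrices with finite left spectrum. In particular, the largest cardinality of a finite left spectrum of an $n\times n$ matrix has order $n^4$.
\end{theorem}

\noindent The constants are not optimized, and we do not find the exact maximum for a given $n\geq3$. The construction behind the lower bound also leads to a complete description of left spectra. Let
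$$
\Pi:\hh\to S^4\subset\hh\times\rr=\rr^5,\qquad \Pi(s)=\Big(\frac{2s}{|s|^2+1},\frac{|s|^2-1}{|s|^2+1}\Big),
$$
be the inverse stereographic projection.

\begin{theorem}\label{introsets}
A set $K\subset\hh$ is the left spectrum of a quaternionic matrix if and only if $\Pi(K)$ is a nonempty real algebraic subset of $\rr^5$. If $\Pi(K)$ is cut out on $S^4$ by a polynomial of degree $m$, then the matrix can be chosen of order at most $41m^2$.
\end{theorem}

\noindent The exponent of $m$ is the best possible. It follows, for example, that every compact smooth hypersurface of $\hh$ is isotopic to a left spectrum, while no left spectrum contains an ellipse other than a circle.

Besides \cite{cgs}, we borrow several known ideas. These are the linearization of polynomials by determinants, as in Valiant \cite{valiant} and, with economical sizes, in \cite{uniform}; Wilmshurst's harmonic polynomials with many zeros \cite{wilmshurst}; and the counting of components through critical points, as in Milnor \cite{milnor}. At the end of the paper, in the spirit of Edelman, Kostlan and Shub \cite{eks}, we compute the mean number of left eigenvalues of a random matrix.

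\section{The left spectrum and the regular Cauchy kernel}

We begin with the properties of the Study determinant that we need (see \cite{zhang}). Write a quaternionic matrix, possibly rectangular, as $M=M_1+M_2j$ with $M_1,M_2$ complex, and set
$$
\chi(M)=\begin{pmatrix}M_1&M_2\\-\overline{M_2}&\overline{M_1}\end{pmatrix}.
$$
The map $\chi$ preserves sums and products. For $M\in M_n(\hh)$ the number $\Delta(M)=\det\chi(M)$ is real and nonnegative, and it is a homogeneous polynomial of degree $2n$ in the real components of $M$. It is multiplicative, it vanishes exactly when $M$ has a nonzero kernel, and for a triangular matrix it is the product of the squared moduli of the diagonal entries. From the corresponding identity for complex matrices we get
\begin{equation}\label{swap}
\Delta(\id_n-BC)=\Delta(\id_r-CB)
\end{equation}
whenever $B$ is $n\times r$ and $C$ is $r\times n$.

\begin{definition}
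The \textnormal{characteristic function} of $A\in M_n(\hh)$ is $p_A(s)=\Delta(s-A)$.
\end{definition}

\noindent Thus $p_A$ is a nonnegative polynomial on $\hh=\rr^4$, its part of highest degree is $|s|^{2n}$, and its zero set is $\sigma_L(A)$. In particular the left spectrum is compact. We will use the following result of \cite{wood}:

\begin{theorem}[Wood]\label{woodthm}
For every $A\in M_n(\hh)$ the set $\sigma_L(A)$ is nonempty.
\end{theorem}

\begin{remark}\label{pad}{\rm
We have $\sigma_L(A\oplus A')=\sigma_L(A)\cup\sigma_L(A')$ and $\sigma_L(a+A)=a+\sigma_L(A)$ for $a\in\hh$. By adding $1\times1$ diagonal blocks equal to a left eigenvalue, one can increase the order of a matrix without changing its left spectrum.}
\end{remark}

It is known that the left and right eigenvalues of a real matrix coincide \cite{zhang}. In terms of the kernel (\ref{kernel}) this fact takes the following form.

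\begin{proposition}\label{realcase}
Let $T$ be a real $n\times n$ matrix, let $s=x+yI$ with $x,y\in\rr$, $I\in\mathbb{S}$, and set
$$
Q(x,y)=T^2-2\re(s)T+|s|^2=(T-x)^2+y^2 .
$$
Then $p_T(s)=\det Q(x,y)$, which vanishes for only finitely many pairs $(x,y)$. For all the other pairs,
\begin{equation}\label{affine}
(s-T)^{-1}=S^{-1}(s,T)=\alpha(x,y)+I\beta(x,y),
\end{equation}
where the matrices $\alpha=Q^{-1}(x-T)$ and $\beta=-yQ^{-1}$ are real and do not depend on $I$.
\end{proposition}
\begin{proof}
Choose a unit quaternion $u$ such that $u^{-1}Iu=i$, and let $z=x+iy$. Since $T$ is real, $u^{-1}(s-T)u=z-T$, and therefore
$$
p_T(s)=\det(z-T)\det(\bar z-T)=\det Q(x,y).
$$
This vanishes only when $z$ is a complex eigenvalue of $T$. Moreover $s$, $\bar s$ and $T$ commute, so that $(\bar s-T)(s-T)=Q$. Hence $(s-T)^{-1}=Q^{-1}(\bar s-T)$, which is (\ref{affine}).
\end{proof}

\noindent Equality (\ref{affine}) is the Representation Formula for the kernel. It yields the following formula for an arbitrary matrix.

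\begin{theorem}\label{repr}
Let $A=T+BC$ with $T$ real, $B$ of size $n\times r$ and $C$ of size $r\times n$. If $\det Q(x,y)\neq0$, then for all $I\in\mathbb{S}$
\begin{equation}\label{reprformula}
p_A(x+yI)=\det Q(x,y)\;\Delta\big(\id_r-C\alpha(x,y)B-CI\beta(x,y)B\big).
\end{equation}
In particular, on the sphere $x+y\mathbb{S}$ the function $p_A$ agrees with a polynomial of degree at most $2r$ in the components of $I$.
\end{theorem}
\begin{proof}
By Proposition \ref{realcase} we have $s-A=(s-T)(\id_n-S^{-1}(s,T)BC)$. Taking Study determinants and using (\ref{swap}) we obtain
$$
p_A(s)=\det Q\;\Delta(\id_r-CS^{-1}(s,T)B),
$$
and (\ref{reprformula}) follows from (\ref{affine}). The entries of the $r\times r$ matrix in (\ref{reprformula}) are real affine functions of $I$, which gives the last assertion.
\end{proof}

We now go in the opposite direction, and construct matrices whose left eigenvalues solve a given equation. If $T$ is real and nilpotent, the Cauchy kernel series terminates:
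$$
S^{-1}(q^{-1},T)b=\sum_{\nu\geq0}T^\nu q^{\nu+1}b,\qquad b\in\hh^n,\ q\neq 0 .
$$
This vector of regular polynomials in $q$ is the solution of $w=q(b+Tw)$. The next definition has a similar recursion, but we allow its coefficients to be quaternions.

\begin{definition}
A \textnormal{chain} of length $n$ is a list of functions $w_1,\dots,w_n:\hh\to\hh$ such that
\begin{equation}\label{chain}
w_\mu(q)=q\Big(b_\mu+\sum_{\nu<\mu}N_{\mu\nu}w_\nu(q)\Big),\qquad \mu=1,\dots,n,
\end{equation}
for a column $b\in\hh^n$ and a strictly lower triangular matrix $N\in M_n(\hh)$. Its \textnormal{span} is the set of the functions $F=c_0+\sum_{\mu}c_\mu w_\mu$ with $c_0,\dots,c_n\in\hh$.
\end{definition}

\noindent Note that $c_0=F(0)$, and that a chain remains a chain if we append to it the function $qg(q)$, for any $g$ in its span. The span of the empty chain consists of the constants.

\begin{lemma}\label{realize}
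Let $F$ belong to the span of a chain of length $n\geq1$, and suppose that $c_0=F(0)\neq0$. Let $c$ be the row $(c_1,\dots,c_n)$ and let $A=N-b\,c_0^{-1}c$. Then
$$
\sigma_L(A)\setminus\{0\}=\{q^{-1}\ |\ F(q)=0\}.
$$
If at most $t$ rows of $N$ are not real, then $A$ has imaginary rank at most $t+1$.
\end{lemma}
\begin{proof}
Let $s\neq0$ and let $w$ be the column with entries $w_\mu(s^{-1})$. Equation (\ref{chain}) reads $(s-N)w=b$, so that
$$
s-A=(s-N)(\id_n+w\,c_0^{-1}c).
$$
Since $s-N$ is triangular, (\ref{swap}) gives
$$
p_A(s)=|s|^{2n}\,|1+c_0^{-1}cw|^2=|s|^{2n}|c_0|^{-2}\,|F(s^{-1})|^2 ,
$$
which proves the first assertion. As for the second, each nonreal row of $N$ contributes to $A$ the product of a column by a row, and so does the term $b\,c_0^{-1}c$.
\end{proof}

To enlarge the span of a chain we use the classical identity (see, e.g., \cite{sudbery})
\begin{equation}\label{realpart}
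\re(a)=\frac14\sum_{\nu=0}^3\bar e_\nu\, a\, e_\nu,\qquad a\in\hh .
\end{equation}

\begin{lemma}\label{multiply}
If $g$ belongs to the span of a chain, we can append four functions to the chain so that the new span contains $x_0g$, $x_1g$, $x_2g$ and $x_3g$.
\end{lemma}
\begin{proof}
The functions $e_\nu g$ lie in the span, so we may append $qe_\nu g$ for $\nu=0,\dots,3$. Since $x_\ell=\re(\bar e_\ell q)$, formula (\ref{realpart}) gives
$x_\ell g=\frac14\sum_\nu\bar e_\nu\bar e_\ell\,(qe_\nu g)$.
\end{proof}

\begin{proposition}\label{allpoly}
Every polynomial map $F:\rr^4\to\hh$ of degree at most $d$ belongs to the span of a chain of length $4d(d+3)$.
\end{proposition}
\begin{proof}
Let us write
$$
F=\sum_{\mu+\nu\le d}x_2^\mu x_3^\nu\,F_{\mu\nu}(x_0,x_1).
$$
There are $d(d+3)/2$ nonconstant monomials of degree at most $d$ in $x_0,x_1$. Each of them comes from a monomial of lower degree by one application of Lemma \ref{multiply}, and after these steps the span contains all the $F_{\mu\nu}$. For each $\mu$, Horner's rule produces $\sum_\nu x_3^\nu F_{\mu\nu}$ with $d-\mu$ multiplications by $x_3$. It then produces $F$ with $d$ multiplications by $x_2$. This makes another $d(d+3)/2$ steps, and each step adds four functions to the chain.
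\end{proof}

\subsection{The description of left spectra}

The characteristic function is a polynomial, and after an inversion it is also a polynomial near infinity, up to the factor $|s|^{2n}$. We now show that, apart from Wood's theorem, nothing else restricts a left spectrum.

\begin{proof}[Proof of Theorem \ref{introsets}]
We denote the points of $S^4$ by $(\xi,\tau)\in\hh\times\rr$. If $(\xi,\tau)=\Pi(s)$, then $s=\xi/(1-\tau)$ and, for $s\neq0$, $s^{-1}=\bar\xi/(1+\tau)$.

Let $K=\sigma_L(A)$ with $A\in M_n(\hh)$. This set is nonempty by Theorem \ref{woodthm}. The function $\tilde p(q)=\Delta(\id_n-qA)$ is a nonnegative polynomial of degree at most $2n$, which satisfies
$$
\tilde p(0)=1,\qquad \tilde p(q)=|q|^{2n}p_A(q^{-1})\quad(q\neq0).
$$
Therefore
$$
G_1=(1-\tau)^{2n+1}p_A\Big(\frac{\xi}{1-\tau}\Big),\qquad
G_2=(1+\tau)^{2n+1}\tilde p\Big(\frac{\bar\xi}{1+\tau}\Big)
$$
are polynomials on $\rr^5$. On $S^4$, the first vanishes exactly on $\Pi(K)\cup\{(0,1)\}$ and the second exactly on $\Pi(K)\cup\{(0,-1)\}$. Their common zeros on $S^4$ form the set $\Pi(K)$, which is thus algebraic.

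Conversely, suppose that $\Pi(K)$ is nonempty and algebraic. By taking a sum of squares we can write it as the zero set on $S^4$ of a single real polynomial $G$, of degree $m\geq1$. Since $(0,1)$ is not in the image of $\Pi$, we have $G(0,1)\neq0$. Let $\hat G(\xi,\tau,t)=t^mG(\xi/t,\tau/t)$ be the homogenization of $G$. We fix a point $a\in K$ and we define
$$
F(q)=\hat G\big(2a|q|^2+2\bar q,\ |aq+1|^2-|q|^2,\ |aq+1|^2+|q|^2\big).
$$
This is a polynomial of degree at most $2m$, and $F(0)=G(0,1)\neq0$. If $q\neq0$ and $s=a+q^{-1}$, the argument of $\hat G$ equals $|q|^2(2s,|s|^2-1,|s|^2+1)$, and hence
$$
F(q)=|q|^{2m}(|s|^2+1)^m\,G(\Pi(s)).
$$
So $F(q)=0$ if and only if $q\neq0$ and $a+q^{-1}\in K$. By Proposition \ref{allpoly} and Lemma \ref{realize} there is a matrix $A'$ of order $8m(2m+3)$ such that
$$
\sigma_L(A')\setminus\{0\}=(K-a)\setminus\{0\}.
$$
By Remark \ref{pad}, the matrix $A=a+(A'\oplus0)$ has left spectrum $K$. Its order is $16m^2+24m+1\le41m^2$.
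\end{proof}

\noindent The quadratic growth of the order cannot be avoided:

\begin{proposition}
For every $m\geq1$ there is a nonempty set $K\subset\hh$, with $\Pi(K)$ cut out on $S^4$ by a polynomial of degree at most $m$, such that every matrix with left spectrum $K$ has order greater than $m^2/10$.
\end{proposition}
\begin{proof}
Let $h$ range over a small open ball $\mathcal B$ about $0$ in the space of real polynomials of degree at most $m$ on $\rr^4$, and let $K_h$ be the zero set of
$$
P_h(s)=\prod_{\nu=1}^m(|s|^2-\nu)+h(s).
$$
The set $\Pi(K_h)$ is cut out on $S^4$ by the polynomial
$$
\prod_{\nu=1}^m\big(1+\tau-\nu(1-\tau)\big)+(1-\tau)^mh\Big(\frac{\xi}{1-\tau}\Big),
$$
which has degree at most $m$ and takes the value $2^m$ at $(0,1)$. If $\mathcal B$ is small enough, $P_h$ has alternating signs on the spheres $|s|^2=\nu+\frac12$, $\nu=0,\dots,m$. Every line through the origin then meets $K_h$ in at least $2m$ points. If $K_h=K_{h'}$, the polynomial $h-h'$ vanishes at these points, hence on every such line, and so $h=h'$.

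Suppose that every $K_h$ is the left spectrum of a matrix of order at most $n$. By Remark \ref{pad} we can take the order equal to $n$. By the Tarski--Seidenberg theorem, the set
$$
\{(A,h)\in M_n(\hh)\times\mathcal B\ |\ \sigma_L(A)=K_h\}
$$
is semialgebraic, and we have just seen that it is the graph of a map from a subset of $M_n(\hh)$ onto $\mathcal B$. A semialgebraic map does not increase dimension \cite[Section 2.8]{bcr}. Hence $4n^2\geq\binom{m+4}{4}>m^4/24$, and $n>m^2/10$.
\end{proof}

\noindent Let us point out two geometric consequences.

\begin{corol}
\begin{enumerate}
\item Every nonempty compact smooth hypersurface of $\hh$ without boundary is isotopic to a left spectrum.
\item An ellipse which is not a circle is contained in no left spectrum.
\end{enumerate}
\end{corol}
\begin{proof}
For the first assertion we argue as in Seifert \cite{seifert}. Each component of the hypersurface separates $\hh$. So the image of the hypersurface under $\Pi$ is the zero set of a smooth function on $S^4$ having $0$ as a regular value. A polynomial which is close enough to this function in the $C^1$ norm has a zero set on $S^4$ which differs from the given one by a small isotopy. In particular it avoids $(0,1)$, and Theorem \ref{introsets} applies.

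For the second assertion, take orthonormal coordinates $t_1,t_2$ in the plane of the ellipse. If $p_A$ vanishes on the ellipse, its restriction to this plane is divisible by the irreducible quadratic polynomial which defines the ellipse. The quadratic part of that polynomial then divides $(t_1^2+t_2^2)^n$, and the ellipse is a circle.
\end{proof}

\subsection{The number of left eigenvalues}

For the upper bounds we use B\'ezout's theorem in two forms. Four polynomials of degree at most $d$ have at most $d^4$ common zeros in $\cc^4$ at which their Jacobian matrix is invertible. If they have degree at most $d_1$ in the first two variables and at most $d_2$ in the last two, the number of such zeros is at most $\binom42d_1^2d_2^2$ (see \cite{ms}).

\begin{lemma}\label{critical}
Let $P\geq0$ be a nonconstant real polynomial on $\rr^2\times\rr^2$, of total degree at most $d$, and of degrees at most $d_1$ and $d_2$ in the two pairs of variables. Then the number of compact connected components of its zero set is at most
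$$
\min\{(d-1)^4,\ 6d_1^2d_2^2\}.
$$
\end{lemma}
\begin{proof}
A real algebraic set has finitely many connected components \cite[Section 2.4]{bcr}. We can thus enclose the compact ones in pairwise disjoint compact neighborhoods, on whose boundaries $P$ is positive. By Sard's theorem, the map $\nabla P:\rr^4\to\rr^4$ has arbitrarily small regular values $\gamma$. When $\gamma$ is small enough, the minimum of $P(x)-\langle\gamma,x\rangle$ on each of the neighborhoods is attained at an interior point. At that point $\nabla P=\gamma$, and the Hessian matrix of $P$ is invertible. It remains to apply B\'ezout's theorem to the four components of $\nabla P-\gamma$.
\end{proof}

\noindent Taking $P=p_A$ we obtain:

\begin{corol}\label{components}
The left spectrum of an $n\times n$ matrix has at most $(2n-1)^4$ connected components.
\end{corol}

The next construction shows that the exponent four is the right one. It follows the separation of variables in Theorem \ref{repr}. First the kernel of a real matrix selects many spheres, by a variant of Wilmshurst's example \cite{wilmshurst}. Then the nonreal rows select many points on each of them.

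\begin{proposition}\label{many}
Let $d\geq2$ and $m\geq1$. There is a matrix of order $4d+8(m-1)$ and of imaginary rank at most $8m-7$ which has exactly $d(d-1)m^2$ nonzero left eigenvalues.
\end{proposition}
\begin{proof}
We start from the chain of length $4d$ given by
$$
qe_\nu,\ q^2e_\nu,\ \dots,\ q^de_\nu,\qquad\nu=0,\dots,3 .
$$
Its matrix $T$ is real, being the direct sum of four nilpotent Jordan blocks, and the chain is the vector $S^{-1}(q^{-1},T)b$. By (\ref{realpart}), its span contains the coordinates $x_\ell$, as well as $\re(f(q))$ for every polynomial $f$ of degree at most $d$ with real coefficients. With $2(m-1)$ applications of Lemma \ref{multiply} we add to the span the powers $x_1^\mu$ and $x_2^\mu$, $2\le\mu\le m$. The resulting chain has length $4d+8(m-1)$, and at most $8(m-1)$ rows of its matrix are not real. For any real polynomial $g$ of degree $m$, its span contains
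$$
F(q)=\re\big((q+1)^d\big)+i\,\re\big((q-1)^d\big)+j\,g(x_1)+k\,g(x_2),
$$
and $\re(F(0))=1$. In view of Lemma \ref{realize}, we only have to choose $g$ so that $F$ has exactly $d(d-1)m^2$ zeros.

Write $q=x+yI$ with $y\geq0$, and let $z=x+iy$. The first two components of $F$ do not depend on $I$, and they vanish if and only if
\begin{equation}\label{rays}
\re\big((z+1)^d\big)=\re\big((z-1)^d\big)=0 .
\end{equation}
There is no solution with $y=0$. For $y>0$, these equations say that $\arg(z+1)=\theta_\mu$ and $\arg(z-1)=\theta_\nu$ for two of the angles
$$
\theta_\mu=\frac{(2\mu-1)\pi}{2d},\qquad\mu=1,\dots,d .
$$
The two rays so defined meet if and only if $\mu<\nu$, and then in a single point. Thus (\ref{rays}) selects exactly $d(d-1)/2$ spheres $x+y\mathbb{S}$.

Choose $\varepsilon>0$ such that $2\varepsilon^2<y^2$ for all these spheres, and let $g$ have $m$ distinct roots in $(-\varepsilon,\varepsilon)$. On each sphere, the equations $g(x_1)=g(x_2)=0$ give $m^2$ pairs $(x_1,x_2)$. Each pair gives the two distinct points for which $x_3=\pm(y^2-x_1^2-x_2^2)^{1/2}$. The total is $d(d-1)m^2$.
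\end{proof}

\begin{remark}{\rm
These eigenvalues persist under small perturbations of the matrix. Indeed, near a zero of $F$ the functions $x,y,x_1,x_2$ are local coordinates, because $x_3\neq0$. The two functions in (\ref{rays}) have nonzero gradients, the rays cross transversally, and the roots of $g$ are simple. So $F$ has an invertible differential there. A matrix close to $A$ has the form $N'-b\,c_0^{-1}c$ with $N'$ close to $N$. By (\ref{swap}), its left eigenvalues near a point $s\neq0$ are the zeros of $c_0+c(s-N')^{-1}b$, and the implicit function theorem applies.}
\end{remark}

\noindent We are now ready to prove the two bounds for $L(n,r)$.

\begin{proof}[Proof of Theorem \ref{introcount}]
Let us begin with the upper bound. Suppose that $A$ has imaginary rank at most $r$, and let $E$ be any finite set of nonreal isolated points of $\sigma_L(A)$. Choose an orthonormal basis $J_1,J_2,J_3$ of the imaginary quaternions such that no point of $E$ lies in $\rr+\rr J_3$. We parametrize $\mathbb{S}\setminus\{J_3\}$ by
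$$
I(t)=\frac{2t_1J_1+2t_2J_2+(|t|^2-1)J_3}{1+|t|^2},\qquad t=(t_1,t_2)\in\rr^2,
$$
and we set
$$
P(x,y,t)=(1+|t|^2)^{2r}\,p_A\big(x+yI(t)\big)\geq0 .
$$
For fixed $t$, this is a polynomial of degree $2n$ in $(x,y)$. For fixed $(x,y)$ outside a finite set, Theorem \ref{repr} shows that it is a polynomial of degree at most $4r$ in $t$. Take interpolation nodes $(x^{(\nu)},y^{(\nu)})$ for the polynomials of degree at most $2n$, avoiding that finite set, and let $\lambda_\nu$ be the corresponding Lagrange basis. Then
$$
P(x,y,t)=\sum_\nu\lambda_\nu(x,y)\,P(x^{(\nu)},y^{(\nu)},t),
$$
so that $P$ is a polynomial of degrees at most $2n$ and $4r$ in the two pairs of variables.

The map $(x,y,t)\mapsto x+yI(t)$ is a local diffeomorphism where $y\neq0$. Each point $x+yI=x+(-y)(-I)$ of $E$ has two preimages, and they are isolated zeros of $P$. By Lemma \ref{critical},
$$
2\,\#E\le6\,(2n)^2(4r)^2=384\,n^2r^2 .
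$$
On the real axis $p_A$ is a nonnegative polynomial of degree $2n$, and so it has at most $n$ zeros there. We conclude that $L(n,r)\le192n^2r^2+n\le193n^2r^2$.

We turn to the lower bound. If $n\le31$, a real diagonal matrix with distinct entries has $n\geq n^4/40000$ left eigenvalues, which suffices. If $n\geq32$, we apply Proposition \ref{many} with $d=\lfloor n/8\rfloor$ and $m=\lceil r/16\rceil$. Since $8(m-1)\le(r-1)/2$, the matrix we obtain has order at most $n$ and imaginary rank at most $r$. Its direct sum with a zero matrix has order $n$, imaginary rank at most $r$ and the same nonzero left eigenvalues. Their number is
$$
d(d-1)m^2\geq\frac{n-7}{8}\cdot\frac{n-15}{8}\cdot\frac{r^2}{256}
\geq\frac{25n}{256}\cdot\frac{17n}{256}\cdot\frac{r^2}{256}>\frac{n^2r^2}{40000}.
$$
The last assertion of the theorem is the case $r=n$.
\end{proof}

\noindent In fact, every cardinality up to a constant multiple of $n^4$ occurs:

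\begin{proposition}
If $1\le\ell\le m^4$ and $n\geq64m+1$, then some matrix in $M_n(\hh)$ has exactly $\ell$ left eigenvalues.
\end{proposition}
\begin{proof}
For $\ell=1$ we take the zero matrix. Otherwise, the expansion of $\ell-1$ in base $m$ writes this number as a sum of at most four products $d_0d_1d_2d_3$, with $1\le d_\nu\le m$. To each product we associate the function $F=\sum_\nu e_\nu g_\nu(x_\nu)$, where $g_\nu$ is a real polynomial of degree $d_\nu$ with $d_\nu$ distinct nonzero real roots. We use disjoint sets of roots for different products. Each $F$ has exactly $d_0d_1d_2d_3$ zeros and, by Lemma \ref{multiply}, lies in the span of a chain of length at most $16m$. Take the direct sum of the matrices given by Lemma \ref{realize}, and add a zero block to reach the order $n$. The left spectrum consists of $0$ and of $\ell-1$ other points.
\end{proof}

We close by showing that the number of left eigenvalues is much larger than $n$ not only for special matrices, but also on average. A quaternionic matrix or vector will be called \emph{Gaussian} if its entries are independent, with density $\pi^{-2}e^{-|q|^2}$.

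We need Rice's formula (see \cite[Chapter 6]{aw}). Let $Z$ be a smooth Gaussian random map from a Riemannian manifold to a Euclidean space. Suppose that each $Z(t)$ has a density $\rho_t$, and that $0$ is almost surely a regular value. Then the mean volume of the submanifold $Z^{-1}(0)$ is
\begin{equation}\label{rice}
\int\ee\big[{\rm Jac}\,Z(t)\ \big|\ Z(t)=0\big]\,\rho_t(0)\,dt,
\end{equation}
where ${\rm Jac}\,Z=\det(dZ\,dZ^*)^{1/2}$.

\begin{theorem}
Let $X,Y\in M_n(\hh)$ be independent Gaussian matrices, and let $A=Y^{-1}X$. Then $\sigma_L(A)$ is almost surely finite, and
\begin{equation}\label{mean}
\ee\,\#\sigma_L(A)=\frac{n(2n+1)}{18}\,\delta_n,\qquad
\delta_n=\ee\,\Big|\det\Big(h\mapsto\sum_{\nu=1}^n\eta_\nu\, h\, v_\nu\Big)\Big|.
\end{equation}
Here $\eta\in\hh^n$ is Gaussian, $v$ is independent of $\eta$ and uniform on the unit sphere of $\hh^n$, and the determinant is that of a real linear map of $\hh$. Moreover $\delta_n\to3/4$, so that
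$$
\ee\,\#\sigma_L(A)\sim\frac{n^2}{12}\qquad(n\to\infty).
$$
\end{theorem}
\begin{proof}
Consider the map
$$
Z:\hh\times S^{4n-1}\to\hh^n,\qquad Z(s,v)=Xv-Ysv .
$$
It is a submersion when $X$ and $Y$ are also regarded as variables. By the parametric form of Sard's theorem, $0$ is almost surely a regular value of $Z$. Since $\sigma_L(A)$ is compact, $Z^{-1}(0)$ is then a compact $3$-manifold. It is invariant under $v\mapsto vu$ for $|u|=1$, so it is a finite union of orbits, each of volume $2\pi^2$. Distinct orbits correspond to distinct eigenvalues, since otherwise $Z^{-1}(0)$ would contain a $7$-sphere. Hence the volume of $Z^{-1}(0)$ is $2\pi^2\,\#\sigma_L(A)$.

To evaluate (\ref{rice}), fix $(s,v)$ and put
$$
\kappa=(1+|s|^2)^{1/2},\qquad X'=(X-Ys)/\kappa,\qquad Y'=(X\bar s+Y)/\kappa .
$$
This change of variables is an isometry, so $X'$ and $Y'$ are independent Gaussian matrices. We have $Z(s,v)=\kappa X'v$, whose density at $0$ is $\pi^{-2n}\kappa^{-4n}$. Since $Y=(Y'-X'\bar s)/\kappa$, the differential of $Z$ is
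$$
dZ(h,w)=\kappa X'w-\kappa^{-1}(Y'-X'\bar s)hv .
$$
Let us condition on $X'v=0$. Then $dZ$ vanishes on the tangent space to the orbit. So ${\rm Jac}\,Z$ is the modulus of the determinant of $dZ$ on $\hh\oplus v^\perp$, where $v^\perp=\{w\ |\ v^*w=0\}$.

In an orthonormal basis of $v^\perp$, the restriction of $X'$ is a Gaussian $n\times(n-1)$ matrix $W$, independent of $X'v$ and of $Y'$. Let $u$ be a unit vector such that $u^*W=0$. Then $u^*X'=0$, and the row $\eta=u^*Y'$ is Gaussian and independent of $W$. If we split $\hh^n$ into the range of $W$ and $u\hh$, the differential becomes block triangular, and we find
$$
{\rm Jac}\,Z=\kappa^{4(n-1)}\,V(W)\;\kappa^{-4}\,|\det(h\mapsto\eta hv)| .
$$
Here $V(W)$ is the product of the fourth powers of the lengths obtained by applying the quaternionic Gram--Schmidt process to the columns of $W$. The squares of these lengths are independent Gamma variables with parameters $2n,2n-2,\dots,4$, so that
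$$
\ee\,V(W)=\prod_{\nu=2}^n2\nu(2\nu+1)=\frac{(2n+1)!}{6}.
$$
We also have $\int_\hh\kappa^{-8}ds=\pi^2/6$, and the volume of $S^{4n-1}$ is $2\pi^{2n}/(2n-1)!$. Formula (\ref{rice}) now gives
$$
2\pi^2\,\ee\,\#\sigma_L(A)=\pi^{-2n}\cdot\frac{(2n+1)!}{6}\cdot\frac{\pi^2}{6}\cdot\frac{2\pi^{2n}}{(2n-1)!}\;\delta_n ,
$$
which is (\ref{mean}).

It remains to find the limit of $\delta_n$. For fixed $v$, the sixteen matrix entries $\re(\bar e_a\,\eta\,e_b\,v)$ are centered and jointly Gaussian, with covariances
$$
\frac12\sum_{\nu=1}^n\langle e_bv_\nu\bar e_a,\ e_{b'}v_\nu\bar e_{a'}\rangle .
$$
We realize $v$ as a Gaussian vector divided by its length. By (\ref{realpart}), the real linear map $x\mapsto pxq$ has trace $4\re(p)\re(q)$. The law of large numbers then shows that the covariances, which are bounded by $1/2$, converge almost surely to
$$
\tfrac12\,\re(\bar e_{b'}e_b)\,\re(\bar e_ae_{a'}).
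$$
These are the covariances of sixteen independent variables of variance $1/2$. The mean absolute determinant depends continuously on the covariances, so $\delta_n$ tends to $1/4$ times the mean absolute determinant of a real $4\times4$ matrix with independent standard normal entries. By the Gram--Schmidt process again, the latter equals
$$
\prod_{\nu=1}^4\sqrt2\,\frac{\Gamma((\nu+1)/2)}{\Gamma(\nu/2)}=3 ,
$$
and the statement follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} J.-M. Aza\"\i s, M. Wschebor, {\em Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem{uniform} A. Boralevi, J. van Doornmalen, J. Draisma, M. E. Hochstenbach, B. Plestenjak, {\em Uniform determinantal representations}, SIAM J. Appl. Algebra Geom. {\bf 1} (2017), 415--441.

\bibitem{cgs} F. Colombo, G. Gentili, I. Sabadini, {\em A Cauchy kernel for slice regular functions}, Ann. Global Anal. Geom. {\bf 37} (2010), 361--378.

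\bibitem{css} F. Colombo, I. Sabadini, D. C. Struppa, {\em Noncommutative Functional Calculus}, Progress in Mathematics 289, Birkh\"auser, 2011.

\bibitem{eks} A. Edelman, E. Kostlan, M. Shub, {\em How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. {\bf 7} (1994), 247--267.

\bibitem{hs} L. Huang, W. So, {\em On left eigenvalues of a quaternionic matrix}, Linear Algebra Appl. {\bf 323} (2001), 105--116.

\bibitem{mp} E. Mac\'\i as-Virg\'os, M. J. Pereira-S\'aez, {\em A topological approach to left eigenvalues of quaternionic matrices}, Linear Multilinear Algebra {\bf 62} (2014), 139--158.

\bibitem{milnor} J. Milnor, {\em On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. {\bf 15} (1964), 275--280.

\bibitem{ms} A. Morgan, A. Sommese, {\em A homotopy for solving general polynomial systems that respects $m$-homogeneous structures}, Appl. Math. Comput. {\bf 24} (1987), 101--113.

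\bibitem{sebek} M. Sebek, {\em Computing left eigenvalues of quaternion matrices}, preprint, 2026.

\bibitem{seifert} H. Seifert, {\em Algebraische Approximation von Mannigfaltigkeiten}, Math. Z. {\bf 41} (1936), 1--17.

\bibitem{so} W. So, {\em Quaternionic left eigenvalue problem}, Southeast Asian Bull. Math. {\bf 29} (2005), 555--565.

\bibitem{sudbery} A. Sudbery, {\em Quaternionic analysis}, Math. Proc. Cambridge Philos. Soc. {\bf 85} (1979), 199--225.

\bibitem{valiant} L. G. Valiant, {\em Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\bibitem{wilmshurst} A. S. Wilmshurst, {\em The valence of harmonic polynomials}, Proc. Amer. Math. Soc. {\bf 126} (1998), 2077--2081.

\bibitem{wood} R. M. W. Wood, {\em Quaternionic eigenvalues}, Bull. London Math. Soc. {\bf 17} (1985), 137--138.

\bibitem{zhang} F. Zhang, {\em Quaternions and matrices of quaternions}, Linear Algebra Appl. {\bf 251} (1997), 21--57.

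\end{thebibliography}

\end{document}
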